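\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand\RR{\mathbb R}
\newcommand\WF{\operatorname{WF}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ep{\epsilon}
\newcommand\pa{\partial}
\newcommand\bx{\mathbf x}
\newcommand\bc{\mathbf c}
\newcommand\cN{\mathcal N}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\ang[1]{\langle #1\rangle}

\title[Partially diffractive rays]{Partially diffractive rays for the wave equation on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melrose, Vasy and Wunsch proved that the fundamental solution of the wave equation gains $(k-1)/2$ derivatives along rays completely diffracted by a corner of codimension $k$. They conjectured a finer result for rays reached by diffraction at the adjacent corners. We prove that, for almost every pole and each $2\le j\le k$, the gain is $(j-1)/2$ on rays that cannot be reached without diffraction in codimension at least $j$. For $j=2$ we prove this for every pole on a non-glancing incident ray, which gives the conjectured half derivative in codimension three. Some such restriction is necessary: in a suitably deformed tetrahedron, partially diffractive rays carry singularities of full strength.
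\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its history}

We study the fundamental solution
\[
u_o=\Delta^{-1/2}\sin(t\Delta^{1/2})\,\delta_o
\]
of $\Box=\pa_t^2+\Delta$ on a compact $n$-dimensional manifold with corners $X$. The metric $g$ is smooth up to the boundary, and $\Delta\ge0$ is the Dirichlet or the Neumann Laplacian. Put $s_0=1-n/2$. Then $u_o$ lies in $H^{s_0-0}$, meaning in $H^s$ for all $s<s_0$, but not in $H^{s_0}$.

At a boundary hypersurface, singularities are reflected \cite{Ch,MS}. At a corner they may leave along any ray with the same tangential momentum. This is the content of the theorems of Lebeau \cite{Le} in the analytic category and of Vasy \cite{Va} in the smooth one. Most of the outgoing rays carry weaker singularities than the incoming ray. Such a gain was established for exact cones by Cheeger--Taylor \cite{CT}, for analytic plane corners by G\'erard--Lebeau \cite{GL}, and for conic and edge manifolds in \cite{MW,MVWe}. Later refinements \cite{FW,FHH,Ya,Hi} concern cones with smooth cross-section.

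The closest earlier work is that of Melrose, Vasy and Wunsch \cite{MVW}. At a corner of codimension $k$ they obtain a gain of $(k-1)/2-0$ derivatives, provided the incoming and outgoing directions are not joined by a generalized broken geodesic of length $\pi$ in the link of the corner. Such a geodesic is allowed to diffract at the corners of the link. Their theorem therefore gives no gain on a ray leaving a vertex that is a limit of rays diffracted by an adjacent edge. In \cite[\S1.1]{MVW} they conjecture that for $k=3$ these \emph{partially diffractive} rays gain half a derivative, and that in general the rays are stratified by their degree of diffraction. We know of no previous result on this conjecture.

Let $p$ lie in a corner of codimension $k$, with tangent cone $\Gamma$. An incoming unit velocity $v$ is \emph{normal} if $-v\in\Gamma^\circ$, and an outgoing one $w$ is normal if $w\in\Gamma^\circ$. Embed $X$ in a closed Riemannian manifold $\tilde X$ of the same dimension. A pole $o$ is \emph{adapted} to $(p,v)$ if $v$ is normal and $o$ is joined to $p$ by a geodesic with final velocity $v$ which lies in $X^\circ\cup\{p\}$ and whose length $t_0$ is less than the injectivity radius of $\tilde X$. Let $\gamma_w$ be the short bicharacteristic leaving $p$ at time $t_0$ with normal velocity $w$.

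We write $v\to_jw$ if $w$ can be reached from $v$ by reflections and by diffraction at corners of codimension less than $j$; see Definition~\ref{def:rel}.

\begin{theorem}\label{thm:ae}
The following holds for almost every $o\in X$. Suppose that $o$ is adapted to $(p,v)$, that $w$ is normal, and that $2\le j\le k$. Unless $v\to_jw$,
\[
\gamma_w\cap\WF^{s_0+(j-1)/2-0}u_o=\emptyset .
\]
\end{theorem}

For $j=k$ the gain is that of \cite{MVW}, where it is proved for every nearby pole. The cases $j<k$ are new. In the next theorem there are no exceptional poles. A velocity is \emph{non-glancing} if its successive reflections in the faces of $\Gamma$ never become tangent to a face. This is an open condition of full measure (Lemma~\ref{lem:words}). We call $(v,w)$ a \emph{specular limit} if the corresponding broken geodesic through $p$ is, near $p$, a uniform limit of rays that reflect transversally at boundary hypersurfaces and meet no corner. These are the geometric rays of the conjecture.

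\begin{theorem}\label{thm:every}
Let $v$ be non-glancing, let $o$ be any pole adapted to $(p,v)$, and let $w$ be normal. Unless $v\to_2w$,
\[
\gamma_w\cap\WF^{s_0+1/2-0}u_o=\emptyset .
\]
For almost every $v$, this applies whenever $(v,w)$ is not a specular limit.
\end{theorem}

The exponent is that of diffraction by a wedge \cite{CT}. By the method of images it is attained on the product of a diffracting sector with half-lines. Without a restriction on the pole or the direction, the conjecture is false.

\begin{theorem}\label{thm:counter}
There is a Euclidean domain $X\subset\RR^3$, obtained from a tetrahedron by a $C^\infty$-small deformation of one face, with a vertex $p$, a normal velocity $v$, and adapted poles $o$ arbitrarily close to $p$, such that the following holds for either boundary condition. For each of these poles, uncountably many normal $w$ satisfy $\gamma_w\subset\WF^{s_0}u_o$. Only finitely many $w$ satisfy $v\to_2w$ or make $(v,w)$ a specular limit.
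\end{theorem}

Two questions remain open. For $3\le j<k$ we do not know whether Theorem~\ref{thm:ae} holds for every pole on a generic incident ray. Also, we measure diffraction by the largest codimension involved, so we prove no additional gain for repeated diffraction at corners of low codimension.

\subsection{The hypothesis}

Theorems~\ref{thm:ae} and~\ref{thm:every} follow from a result on general solutions, Theorem~\ref{thm:geom}. As in \cite{MW,MVWe,MVW}, this needs a nonfocusing hypothesis. Ours is a local energy bound, and we do not claim that it is equivalent to theirs.

Consider a wave of frequency $1/h$ whose energy is evenly spread. The $h$-neighborhood of a corner of codimension $j$ contains a fraction $h^j$ of the energy, and is crossed in time $h$. So a fraction $h^{j-1}$ of the energy visits it, which corresponds to $(j-1)/2$ derivatives. The hypothesis says that this count is right up to a factor $h^{-C\ep}$. For the fundamental solution it holds on average over the pole. It can fail for a particular pole, because at grazing incidence an extremely flat mirror can focus a beam onto an edge.

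\subsection{Structure of the proof}

We add a damping term supported within $h^{1-\ep}$ of the corners of codimension at least $j$. The nonfocusing hypothesis and the energy identity show that this changes the solution by an acceptable amount. We then prove that the damped wave obeys the relation $\to_j$ up to $O(h^\infty)$. A singularity is traced backwards through a corner by induction on the codimension, magnifying at each stage to the scale at which it misses that corner. This takes the place of the iterated blow-up proposed in \cite{MVW}.

The tracing rests on the approximate conservation of the generators of tangential translations and of dilations, which we prove by the exponential weight method of Combes--Thomas \cite{CoT}. Tangential and radial momenta play the corresponding roles in \cite{Va}. Theorem~\ref{thm:every} also uses a form of Kirchhoff's approximation. The last step in Theorem~\ref{thm:counter} is an antilocality argument, as in \cite{SG}.

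\subsection{Organization of the paper}

Section~\ref{sec:geom} treats the rays. Sections~\ref{sec:packets} and~\ref{sec:prop} treat the damped equation, and Section~\ref{sec:thm} contains the general theorem. Theorems~\ref{thm:ae} and~\ref{thm:every} are proved in Section~\ref{sec:fund}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

\section{Geometry: cones and broken lines}\label{sec:geom}

Take coordinates centered at $p$ in which $X$ is $\Gamma=\{x_1,\dots,x_k\ge0\}$. Lengths, projections and reflections refer to the constant metric $g(p)$, which also identifies vectors with covectors. For $I\subset\{1,\dots,k\}$ put
\[
\Gamma_I=\{x_i\ge0,\ i\in I\},\qquad L_I=\{x_i=0,\ i\in I\},
\]
and let $\pi_I$ be the orthogonal projection onto $L_I$.

\begin{definition}\label{def:rel}
Let $j\ge2$, and let $v\in-\Gamma_I$ and $w\in\Gamma_I$ be unit vectors with $\pi_Iv=\pi_Iw$. If $|I|<j$ we declare that $v\to_{j,I}w$. If $|I|\ge j$ we write $v\to_{j,I}w$ when there is a unit speed curve $\RR\to\Gamma_I\setminus L_I$, linear apart from finitely many breaks, with initial velocity $v$ and final velocity $w$, whose velocities before and after each break satisfy $v_-\to_{j,J}v_+$. Here $J\subsetneq I$ is the set of faces containing the break. We omit $I$ when $I=\{1,\dots,k\}$.
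\end{definition}

The following lemma is close to Sinai's theorem on billiards in a polyhedral angle \cite{Si}.

\begin{lemma}\label{lem:finite}
Let $x(t)$, $t_-<t\le0$, be a piecewise linear unit speed curve in $\Gamma_I$ whose breaks can accumulate only at $t_-\ge-\infty$. Suppose that at each break $\pi_J\dot x$ is continuous, where $J$ is the set of faces containing the break. Then $\dist(x(t),L_I)^2$ is a polynomial in $t$, and there are finitely many breaks.
\end{lemma}

\begin{proof}
On an interval where only faces in $J$ are met, put $y=x-\pi_Jx$. At a break, $y$ is tangent to the faces met, so $y\cdot\dot y$ and $|\dot y|$ are continuous. Thus $|y|^2$ is a nonnegative polynomial $|\dot y|^2t^2+\cdots$. The same reasoning applies to $|x|^2$.

If $t_-$ is finite, let $J$ be the set of faces containing $x(t_-)$. The polynomial $|y|^2$ vanishes at $t_-$, so $y$ moves radially or is zero, and there are no breaks near $t_-$. If $t_-=-\infty$, then $x/|x|$ has speed $O(t^{-2})$ and so converges. Let $J$ be the set of faces containing its limit. Far in the past only these faces are met, and $|y|=o(|t|)$. Hence $\dot y=0$ there, and there are no breaks.
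\end{proof}

Given a unit vector $v$, we define \emph{admissible words} $\omega$ and vectors $v_\omega$ recursively. The empty word is admissible, and $v_\emptyset=v$. If $\omega$ is admissible and $(v_\omega)_i<0$ with $i\le k$, then $\omega i$ is admissible, and $v_{\omega i}$ is the reflection of $v_\omega$ in $\{x_i=0\}$. We call $v$ \emph{non-glancing} if $(v_\omega)_i\ne0$ for all admissible $\omega$ and all $i\le k$.

\begin{lemma}\label{lem:words}
Each $v$ has finitely many admissible words. The non-glancing vectors form an open set of full measure.
\end{lemma}

\begin{proof}
Fix $e\in\Gamma^\circ$. Each reflection adds a positive multiple of an inward normal, so it increases $e\cdot v_\omega$ by at least a constant times the size of the jump. Along an infinite admissible word, $v_\omega$ would thus converge to a point of $L_I$, where $I$ is the set of letters occurring infinitely often. But $|v_\omega-\pi_Iv_\omega|$ is eventually constant, hence zero, which contradicts admissibility. K\"onig's lemma gives finiteness, and openness follows. The glancing vectors lie in countably many hyperplanes.
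\end{proof}

\begin{lemma}\label{lem:spec}
Let $v$ and $w$ be normal.
\begin{enumerate}
\item If $v\to_2w$, or if $(v,w)$ is a specular limit, then $w=v_\omega$ for an admissible word $\omega$.
\item For almost every $v$, if $v\to_2w$ then $(v,w)$ is a specular limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first case follows by induction on the codimension. In the second, restrict the approximating rays to shrinking neighborhoods of $p$. Their total geodesic bending is $o(1)$, and their jumps in velocity have total size $O(1)$, as in the last proof. Suppose that at some stage the velocity is $v_\omega+o(1)$, and let $I=\{i:(v_\omega)_i=0\}$. While only faces in $I$ are met, the projection of the velocity on $L_I$ changes by $o(1)$. Since $v_\omega$ is a unit vector in $L_I$, the velocity remains $v_\omega+o(1)$. The next reflection in another face gives $v_{\omega i}+o(1)$ with $\omega i$ admissible. Now use Lemma~\ref{lem:words}.

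(2) We show by induction on $|I|$ that, for almost every $v$, the relation $v\to_{2,I}w$ is realized by a billiard line in $\Gamma_I$ meeting no corner. This suffices. Transversal reflections are stable, so a shrunken copy of the line is followed by a ray in $X$, and the two ends of that ray stay in $X^\circ$ for a fixed time because $v$ and $w$ are normal.

The case $|I|=1$ is clear. Discard those $v$ whose orbit under the group generated by the reflections meets a hyperplane $\{x_i=0\}$, or the exceptional set of some $J\subsetneq I$. Take a curve as in Definition~\ref{def:rel}. Each break is realized by a billiard line in its own tangent cone. Unfold the curve using the reflections of these lines. We get a line $a+sv$ that meets subspaces $E_l$, the images of the spaces $L_J$, at distinct times $s_l$. The $l$th break is resolved by displacing this line by $\delta b_l$, where $\delta>0$ is small and $b_l$ matters only modulo $E_l+\RR v$. A single displacement resolves all the breaks if the spaces $(E_l+\RR v)^\perp$ are linearly independent.

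There are countably many possible lists $(E_l)$. For each, the set of $(a,v,s)$ with $a+s_lv\in E_l$ and distinct $s_l$ is semialgebraic, so it is a finite union of manifolds. By Sard's theorem, almost every $v$ is a regular value of the projection from each of them. Then for every $\dot v$ there are $\dot a$ and $\dot s_l$ with $\dot a+s_l\dot v+\dot s_lv\in E_l$. If $\alpha_l\in(E_l+\RR v)^\perp$ and $\sum\alpha_l=0$, it follows that $\sum s_l\alpha_l=0$. Repeating this gives $\sum s_l^m\alpha_l=0$ for all $m$. Hence every $\alpha_l$ vanishes.
\end{proof}

\section{Packets and conservation laws}\label{sec:packets}

\subsection{The damped equation}

Fix $j$ and a small $\ep>0$, and put
\[
\rho=h^{1-\ep},\qquad \ell=h^{1-\ep/2}.
\]
Let $\cN_\rho$ be the set where at least $j$ of $x_1,\dots,x_k$ are at most $\rho$. Choose a function $0\le W_0\le1$ on $\RR^n$, supported in the coordinate patch, with $|\pa^\alpha W_0|\lesssim\rho^{-|\alpha|}$. We require that $W_0=1$ on $X\cap\cN_\rho$ near $p$, and that $W_0=0$ on $X\setminus\cN_{2\rho}$. Put $W=W_0^M$, with an integer $M\ge2/\ep$. Considering separately the sets where $W\ge h$ and $W<h$, we find
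\begin{equation}\label{eq:W}
|\pa^\alpha W|\lesssim(h^{-\ep/2}/\rho)^{|\alpha|}(W+h).
\end{equation}
The damped operator is
\[
P=h^2\Box+Wh\pa_t .
\]
Equations are understood weakly in the form domain, which is $H^1_0$ or $H^1$. We write $H^1_h$ for $H^1$ with the norm $\|z\|+\|h\nabla_{t,x}z\|$.

Suppose $Pz=F$ and $z=0$ in the past. Pairing with $\pa_tz$ gives, on bounded time intervals,
\begin{equation}\label{eq:energy}
\sup_t\|h\nabla_{t,x}z(t)\|\lesssim h^{-1/2}\|(W+h)^{-1/2}F\|_{L^2}.
\end{equation}
This also holds in backward light cones, so the speed of propagation is at most $1$.

\subsection{Packets}

We shall argue by contradiction along sequences $h=h_\nu\to0$, and all objects may depend on $\nu$. To avoid repeated extraction of subsequences, we fix a nonprincipal ultrafilter and understand limits and inequalities along it. A quantity is \emph{tempered} if it is at most $h^{-N}$ for some $N$. It is \emph{negligible} if it is at most $h^N$ for every $N$. We write $a\ll b$ for $a/b\to0$.

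A family \emph{has frequency in} a compact set $K\subset(0,\infty)$ if it is a superposition of the waves $e^{-i\tau t/h}$, with $\tau$ in any given neighborhood of $K$, up to an error that is negligible with all its $t$-derivatives. The solution operators of $P$ and $P^*$ commute with $\pa_t$, so they preserve this property.

Write $\bx=(t,x)$ and $x_0=t$. The \emph{cell} centered at a point $\bx$ over $X^\circ$ is the box with half-sides $\ell_i$, where
\[
\ell_i=\tfrac14\min(\ell,x_i)\quad(1\le i\le k),\qquad \ell_i=\tfrac14\ell\quad\text{otherwise}.
\]

\begin{definition}
A \emph{phase point} is a sequence $q=(\bx,\tau,\xi)$ such that $\bx\to(t_0,p)$, $0<\lim\tau<\infty$, each $1/\ell_i$ is tempered, and $\ell_i|\xi_i|\le\ell h^{-\ep/4}$. A \emph{packet at} $q$ is a function
\[
\varphi(s,y)=e^{i\tau(\xi\cdot y-s)/h}\,b(s,y),
\]
where $b$ is supported in the cell and $|\prod(\ell_i\pa_i)^{\alpha_i}b|\le h^{-N}$, with $N$ independent of $\alpha$. We call $q$ \emph{singular} for $u$ if $\ang{u,\varphi}$ is not negligible for some packet at $q$. The \emph{momentum} of $q$ is
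\[
m(q)=\lim\pi_{J(q)}\xi,\qquad\text{where } J(q)=\{1\le i\le k: x_i=O(\ell)\}.
\]
\end{definition}

Packets are supported over $X^\circ$. A derivative of a packet is a packet at the same point, and so is its product with a function that is smooth at scale $\ell$.

In the rest of this section, and in Lemma~\ref{lem:step}, we also allow $W=0$. The next two lemmas apply on $X$ and on each cone $\Gamma_I$, with $g$ extended to $\RR^n$.

\begin{lemma}\label{lem:ell}
Let $u$ be tempered in $H^1$, and let it solve $Pu=0$ or $P^*u=0$ on a ball of radius $\gg\ell$ about $\bx$. If $q$ is singular for $u$, then $|m(q)|\le1$ and $W(x)\to0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff at scale $\ell$ that equals $1$ near the cell. Let $B$ be a semiclassical Fourier multiplier in the variables $x_i$, $i\notin J(q)$, whose symbol equals $1$ near the frequency of the packet and is supported in a small ball of fixed radius. Then $B$ preserves the form domain, and $\ang{u-B\chi u,\varphi}$ is negligible.

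If either conclusion fails, then $z=B\chi u$ satisfies $\|z\|_{H^1_h}^2\lesssim|\ang{Pz,z}|$, up to a negligible error. When $|m(q)|>1$ this follows from the real part of the form. When $W(x)\not\to0$, the imaginary part controls $\|z\|^2$, and the real part then controls the gradient. The coefficients are smooth at scale $\ell$, so commuting $B\chi$ through the form gives
\[
\|B\chi u\|_{H^1_h}\lesssim(h/\ell)\|\tilde B\tilde\chi u\|_{H^1_h}+O(h^\infty),
\]
with slightly larger cutoffs $\tilde B$ and $\tilde\chi$. Since $h/\ell=h^{\ep/2}$, iteration shows that $B\chi u$ is negligible.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $f$ be tempered in $L^2$, with support shrinking to $(t_0,p)$. Let $\psi$ be tempered in $H^1$, have frequency in a compact set, and solve $P\psi=0$ or $P^*\psi=0$ within a distance $\gg\ell$ of $\supp f$. Suppose that $\ang{f,\psi}$ is not negligible, or that $f$ is tempered in $H^1$ and some $\ang{f,\pa_i\psi}$ is not negligible. Then some phase point within $O(\ell)$ of $\supp f$ is singular for both $f$ and $\psi$.
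\end{lemma}

\begin{proof}
Let $V_i=\ell x_i(\ell+x_i)^{-1}\pa_i$ for $1\le i\le k$, and $V_i=\ell\pa_i$ otherwise. These fields are tangent to the boundary, smooth at scale $\ell$, and comparable to $\ell_i\pa_i$ on cells. We claim that near $\supp f$
\begin{equation}\label{eq:conormal}
\|(h\ell^{-1}V)^\alpha\psi\|_{H^1_h}\le h^{-N},\qquad N\text{ independent of }\alpha .
\end{equation}
For pure $t$-derivatives this follows from the frequency assumption. In general, use induction and difference quotients along the flows of the $V_i$. The $L^2$ norm of $h\ell^{-1}V_iz$ is bounded by the $H^1_h$ norm of $z$. On nested boxes of size $\ell$, Caccioppoli's inequality bounds $\|z\|_{H^1_h}$ by $\|z\|+\|h\pa_tz\|+\|Pz\|_{H^{-1}_h}$. Commutators of $P$ with $h\ell^{-1}V_i$ contribute terms already estimated. This proves \eqref{eq:conormal}.

One factor in the pairing is tempered in $H^1$, so the region where some $x_i<h^{N'}$, $1\le i\le k$, contributes $O(h^{N'/2-C})$. Fix $N'$ large. Cover the rest by polynomially many cells, insert a partition of unity $\sum\chi_c^2=1$, and apply Parseval's identity for Fourier series on each cell. By \eqref{eq:conormal} and the frequency assumption, the modes that do not define phase points contribute negligibly. Polynomially many modes remain, so the largest term is not negligible. Both of its factors are tempered, so neither is negligible. A derivative on $\psi$ can be moved to the packet.
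\end{proof}

\subsection{Conservation laws}

Let $G_I$ be the forward solution operator of $P$ on $\RR\times\Gamma_I$.

\begin{proposition}\label{prop:cons}
Let $q,q'$ be phase points with $R=|\bx-\bx'|\gtrsim\rho$. Suppose that $J(q),J(q')\subset I$ and that $x_i'=O(R)$ for $i\in I$. Let $V$ be either $R$ times a constant vector tangent to $\RR\times L_I$, or the generator of space-time dilations about $(t',\pi_Ix')$. Put
\[
a(q)=R^{-1}\tau\,(\xi\cdot dx-dt)\bigl(V(\bx)\bigr),
\]
and define $a(q')$ in the same way. If $\ang{G_I\varphi,\varphi'}$ is not negligible for some packets at $q$ and $q'$, then $a(q)-a(q')\to0$.
\end{proposition}

\begin{proof}
Take $(t',\pi_Ix')$ as origin and $R$ as unit of length. Put $\hbar=h/R\lesssim h^\ep$ and $\mu=\log(1/h)$. By finite speed of propagation we may cut off $g-g(p)$ and $W_0$ outside a fixed ball in $x$. Then $g\to g(p)$ in $C^\infty$, because $R\to0$.

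The function $z=e^{-\mu t}G_I\varphi$ is tempered in $H^1(\RR\times\Gamma_I)$ and has frequency in $\{\lim\tau\}$. It satisfies $Q(z,z')=\ang{f,z'}$ for all $z'$ in the form domain. Here $f$ is a packet at $q$, pairings now use the constant density, and $Q=Q_0+Q_1+Q_2$. The form $Q_0$ is that of $\hbar^2\Box$ for the constant metric, $Q_0+Q_1$ is that of $\hbar^2\Box$ for $g$, and
\[
Q_2(z,z')=\int\bigl((2\hbar\mu+W)\hbar\pa_tz+\hbar\mu(\hbar\mu+W)z\bigr)\overline{z'}\,dg\,dt .
\]
Put
\[
\|z\|_*^2=\hbar\mu\|\hbar\nabla_xz\|^2+\int(W+\hbar\mu)\bigl(|z|^2+|\hbar\pa_tz|^2\bigr).
\]
Taking the imaginary part of $Q$, and then the real part, gives
\begin{equation}\label{eq:coercive}
\|z\|_*^2\lesssim|Q(z,z)|
\end{equation}
when the time frequencies of $z$ lie in a fixed compact subset of $(0,\infty)$.

Suppose that $|a(q)-a(q')|\ge c>0$, and let $\theta=\pi/(a(q)-a(q'))$. Let $T$ be the pull-back by the flow of $V$ for time $\theta\hbar$, multiplied by $e^{-i\theta a(q')}$ and by the positive constant $1+O(\hbar)$ that makes $Q_0(Tz,Tz')=Q_0(z,z')$. It preserves the form domain. By \eqref{eq:W}, $T$ and $T^{-1}$ are uniformly bounded for $\|\cdot\|_*$. For a fixed $N$ set
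\[
\Psi=\tfrac12N\mu(T+T^{-1}),\qquad z_1=e^\Psi z .
\]

We first conjugate $Q$. For a form $S$ let $DS(z,z')=S(Tz,Tz')-S(z,z')$. Then
\[
S(z,\Psi z')-S(\Psi z,z')=\tfrac12N\mu\bigl(DS(T^{-1}z,z')-DS(z,T^{-1}z')\bigr).
\]
So the $m$th derivative of $S(e^{-s\Psi}\cdot,e^{s\Psi}\cdot)$ at $s=0$ has norm at most $(CN\mu)^m\|D^mS\|_*$. For $0\le s\le1$ the same bound holds with an extra factor $h^{-CN}$. Estimating differences by derivatives along $V$, and using \eqref{eq:W} for $Q_2$, we have
\[
DQ_0=0,\qquad\|D^mQ_1\|_*\le o(1)\,\hbar^{m-1}\mu^{-1},\qquad\|D^mQ_2\|_*\lesssim h^{m\ep/2}.
\]
Taylor's formula, taken to an order depending on $N$, now gives
\[
Q(z,e^\Psi z_1)=Q(z_1,z_1)+o(1)\|z_1\|_*^2 .
\]
The operator $\Psi^m$ changes time frequencies by a factor $e^{O(m\hbar)}$, and the terms of the exponential series with $m>\hbar^{-1/2}$ are negligible. Hence \eqref{eq:coercive} applies to $z_1$, up to a negligible error, and
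\begin{equation}\label{eq:weighted}
\|e^\Psi z\|\lesssim\hbar^{-1}\|e^{\Psi^*}f\|+O(h^\infty).
\end{equation}

We next apply the weight to the packets. In the original units, $a$ varies across a cell by $O(R^{-1}\sum\ell_i(1+|\xi_i|))=O(h^{\ep/4})$. Differentiating the amplitude along $hR^{-1}V$ costs $O(h/\ell)$, because $V_i$ is $0$ or $x_i$ for $i\in I$. Thus
\[
\|(-i\hbar V-a(q))^mf\|\lesssim h^{m\ep/4-N_0},
\]
with $N_0$ independent of $m$. The same bound follows for $(T+1)^mf$, and likewise for $(T-1)^m\varphi''$ if $\varphi''$ is a packet at $q'$. The adjoint $T^*$ is $T^{-1}$ times a constant $1+O(\hbar)$. Expanding the exponentials about $\Psi^*=-N\mu$ and $\Psi^*=N\mu$ respectively, to high order, we obtain
\[
\|e^{\Psi^*}f\|+\|e^{-\Psi^*}\varphi''\|\lesssim h^{N-N_0}.
\]
Take $\varphi''$ to be $e^{\mu t}\varphi'$ times the density of $g$. By \eqref{eq:weighted},
\[
|\ang{G_I\varphi,\varphi'}|=|\ang{e^\Psi z,e^{-\Psi^*}\varphi''}|\lesssim h^{2N-2N_0-1}.
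\]
Since $N$ is arbitrary, the pairing is negligible.
\end{proof}

\section{Propagation for the damped equation}\label{sec:prop}

Throughout this section $u$ is tempered in the form domain near $(t_0,p)$, and $Pu=F$ with $F$ tempered in $L^2$.

\begin{lemma}\label{lem:step}
Let $q'$ be singular for $u$. Let $\Omega\subset\RR^{1+n}$ contain $\bx'$ and shrink to $(t_0,p)$, and suppose that $x_i\gg\ell$ on $\Omega$ for $i\in\{1,\dots,k\}\setminus I$. Suppose that $d=\dist(\bx',\pa\Omega\cup\supp F)\gtrsim\rho$, and that either
\[
\text{\rm(a)}\ \ |\pi_Im(q')|=1,\qquad\text{or}\qquad\text{\rm(b)}\ \ \dist(x',L_I)\ll d .
\]
Then there is a phase point $q$ that is either singular for $u$ and within $O(\ell)$ of $\pa\Omega$, or singular for $F$ and within $O(\ell)$ of $\Omega$. Its momentum $v$ is a unit vector, and
\[
\pi_Iv=\pi_Im(q'),\qquad t<t',\qquad\bx'-\bx=(t'-t)\bigl((1,v)+o(1)\bigr).
\]
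In case {\rm(a)}, $v=m(q')$.
\end{lemma}

\begin{proof}
Let $\varphi'$ be a packet at $q'$ with $\ang{u,\varphi'}$ not negligible, and put $\psi=G_I^*\varphi'$. Let $\chi$ be the indicator function of $\Omega$, mollified at scale $\ell$. On $\supp\chi$ the domains $X$ and $\Gamma_I$ agree. Hence $\ang{u,\varphi'}=\ang{\chi u,P^*\psi}$ is the sum of $\ang{\chi F,\psi}$ and of terms
\[
\ang{cu,\psi},\qquad\ang{c\,\pa u,\psi},\qquad\ang{cu,\pa\psi},
\]
with $c$ smooth at scale $\ell$ and supported in $\supp d\chi$. Lemma~\ref{lem:loc} gives a point $q$ of one of the two stated kinds that is also singular for $\psi$. By Lemma~\ref{lem:ell}, $|m(q)|\le1$ and $|m(q')|\le1$.

Put $R=|\bx-\bx'|$ and $I'=\{i\in I:x'_i=O(R)\}$. By finite speed of propagation we may replace $G_I$ by $G_{I'}$, so Proposition~\ref{prop:cons} applies. Translations give $\tau-\tau'\to0$ and $\pi_{I'}m(q)=\pi_{I'}m(q')$. In case (a) this forces $m(q)=m(q')\in L_I$.

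Let $(\hat t,\hat x)=\lim(\bx-\bx')/R$ and $e=\lim(x'-\pi_{I'}x')/R$. For $i\in J(q)$ we have $x_i\xi_i=O(\ell h^{-\ep/4})=o(R)$, and likewise for $q'$. So dilations give
\[
-\hat t+m(q)\cdot(\hat x+e)=m(q')\cdot e .
\]
The terms with $e$ vanish in case (a), and $e=0$ in case (b). Hence $\hat t=m(q)\cdot\hat x$. Finite speed of propagation gives $|\hat x|\le-\hat t$, and $(\hat t,\hat x)\ne0$. Equality must therefore hold in the Cauchy--Schwarz inequality, so $|m(q)|=1$ and $\hat x=\hat t\,m(q)$.
\end{proof}

Given a center $\bc\to(t_0,p)$ and a scale $R$ with $\rho\lesssim R\to0$, we use $(\bx-\bc)/R$ as coordinates and call this the \emph{frame} $(\bc,R)$. We say that $u$ is \emph{singular at} $(t,x;v)$ in this frame if some singular phase point has limiting position $(t,x)$ and unit momentum $v$.

Apply Lemma~\ref{lem:step}(a) to a thin neighborhood of a segment. It shows that a singularity at $(t,x;v)$ propagates backwards along the straight line with velocity $v$, as long as $F=0$ and the line meets only faces tangent to $v$.

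\begin{proposition}\label{prop:trace}
Let $\bc\in\RR\times L_J$. Suppose that on the ball of radius $10R$ about $\bc$ we have $F=0$ and $x_i>R$ for $i\in\{1,\dots,k\}\setminus J$. If $u$ is singular at $(1,w;w)$ in the frame $(\bc,R)$, then it is singular at $(-1,-v;v)$ for some $v$ with $v\to_{j,J}w$.
\end{proposition}

\begin{proof}
We use induction on $|J|$. If $w\in L_J$, take $v=w$ and propagate along the line. Otherwise $K=\{i\in J:w_i>0\}$ is not empty. Let $Z$ be the cylinder $\{-1<t<2,\ |x|<3\}$ of the frame. The other inequalities defining the sets $\Omega$ below are in the original units.

Suppose that $|J|<j$. Apply Lemma~\ref{lem:step}(a) with $I=J\setminus K$ and
\[
\Omega=Z\cap\{x_i>\sqrt{\rho\ell},\ i\in K\}.
\]
This gives a singular point with momentum $w$ at the origin of the frame. Apply Lemma~\ref{lem:step}(b) to that point, with $I=J$ and $\Omega=Z$. We get a singularity at $(-1,-v;v)$ with $\pi_Jv=\pi_Jw$, as required.

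Now suppose that $|J|\ge j$. Put $r(x)=\max_{i\in J}|x_i|$ and $\kappa=\frac12\min_{i\in K}w_i/r(w)$. Since $W=1$ where $r\le\rho$, Lemma~\ref{lem:ell} shows that every singular point in $Z$ has $r\ge\rho$. Apply Lemma~\ref{lem:step}(a) with $I=J\setminus K$ and
\[
\Omega=Z\cap\{r>\rho/2\}\cap\{x_i>\kappa r,\ i\in K\}.
\]
The new singular point $q_1$ has momentum $w$, and in the frame it lies on the segment from the origin to $(1,w)$. It cannot be near the side $r=\rho/2$. So it is within $O(\ell)$ of a side $x_i=\kappa r$, and these sides meet the segment only at the origin. Thus $R_1=r(x^{(1)})$ satisfies $\rho\le R_1\ll R$, where $(t_1,x^{(1)})$ is the position of $q_1$.

Pass to the frame of scale $R_1$ centered at $(t_1,\pi_Jx^{(1)})$, in which $X$ converges to $\Gamma_J$. There $u$ is singular at $(0,y;w)$, with $r(y)=1$ and $y_i=\kappa$ for some $i\in K$. By the choice of $\kappa$, the vectors $y$ and $w$ are not proportional modulo $L_J$. So the line $y+sw$ misses $L_J$, and for $s\ge0$ it lies in $\Gamma_J$.

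Follow the singularity backwards. It moves straight until it meets a face that is not tangent to its velocity. Let $J'$ be the set of faces containing that point. By Lemma~\ref{lem:finite} the squared distance to $L_J$ is a single positive polynomial along the curve, so $J'\ne J$. The inductive hypothesis, at a small constant multiple of the scale $R_1$, continues the singularity through the point, with a break obeying $\to_{j,J'}$. By Lemma~\ref{lem:finite} this happens only finitely often. We obtain a curve as in Definition~\ref{def:rel}, with some initial velocity $v$. Hence $v\to_{j,J}w$, and $u$ is singular along the initial half-line.

It remains to return to the scale $R$. Let $K'=\{i\in J:v_i<0\}$. Choose a singular point on the initial half-line with $x_i\ge R_1$ for all $i\in K'$. Apply Lemma~\ref{lem:step}(a) with $I=J\setminus K'$ and
\[
\Omega=Z\cap\{x_i>R_1/2,\ i\in K'\}.
\]
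The displacement has direction $-(1,v)+o(1)$, so it increases each $x_i$ with $i\in K'$. The new point therefore lies on $\pa Z$. In the frame $(\bc,R)$ it is $(-1,-v;v)$.
\end{proof}

\section{Geometric theorem}\label{sec:thm}

Let $\Box u=0$, with Cauchy data in the domain of some real power of $1+\Delta$. Fix $\beta\in C_c^\infty((\frac14,4))$ with $\beta\ge0$ and $\beta=1$ on $[\frac12,2]$. For dyadic $h$ put $u_h=\beta(ih\pa_t)u$. We identify a velocity $v$ with the covector $v\cdot dx-dt$. The other half of the characteristic set is treated by complex conjugation.

\begin{definition}\label{def:nf}
The solution $u$ is \emph{$j$-nonfocusing of order $s$} at $(t_0,p)$ if there is a constant $C$ with the following property. For arbitrarily small $\ep>0$ there are functions $U_h$ in the form domain such that, on a neighborhood of $(t_0,p)$ independent of $h$,
\[
\|u_h-U_h\|_{H^1_h}+h^{-1/2}\|(W+h)^{-1/2}PU_h\|_{L^2}\lesssim h^{s-C\ep}.
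\]
\end{definition}

Taking $U_h=u_h$ shows that it is enough to have, near $(t_0,p)$, the local energy bound
\begin{equation}\label{eq:tube}
\|h\pa_tu_h\|_{L^2(\cN_{2\rho})}\lesssim h^{s+1/2-C\ep}.
\end{equation}

\begin{definition}
A unit vector $v\in-\Gamma$ is \emph{$s$-regular} for $u$ at $(t_0,p)$ in either of two cases.
\begin{enumerate}
\item It is normal, and the bicharacteristic arriving at $(t_0,p)$ with velocity $v$ misses $\WF^su$.
\item For some $c>0$, every point $(t_0-\sigma,-\sigma v')$ of $\RR\times X$ with $0<\sigma<c$ and $|v'-v|<c$ has a neighborhood on which $\|u_h\|_{H^1_h}=O(h^s)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:geom}
Let $2\le j\le k$, and let $w$ be normal. Assume that $u$ is $j$-nonfocusing of order $s$ at $(t_0,p)$, and that every $v$ with $v\to_jw$ is $s$-regular. Then $\gamma_w\cap\WF^{s-0}u=\emptyset$.
\end{theorem}

\begin{proof}
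Suppose not. By propagation in the interior, $\gamma_w\subset\WF^{s'}u$ for some $s'<s$. Fix $\ep$ as in Definition~\ref{def:nf}, with $s'+\ep<s-C\ep$.

For small $R>0$ let $\zeta(t)$ vanish for $t\le t_0-30R$ and equal $1$ for $t\ge t_0-20R$. Cut off $[P,\zeta]u_h$ in space outside $|x|\le100R$, and decompose the result by a partition of unity into balls of radius $R^2$. Decompose the pieces at distance more than $R^2$ from the boundary further, by Fourier multipliers of aperture $R$ followed by cutoffs to slightly larger balls. Call a piece \emph{regular} if $u_h=O(h^s)$ in $H^1_h$ near its ball, or if it is an interior piece whose microsupport misses $\WF^su$. The regular pieces are $O(h^{s+1})$ in $L^2$. Let $F$ be the sum of the others, and let $z$ be the forward solution of $Pz=F$.

Where $|x|\le100R$, the function $P(\zeta U_h-z)$ is the sum of $\zeta PU_h$, of $[P,\zeta](U_h-u_h)$, and of the regular pieces. By \eqref{eq:energy} and finite speed of propagation,
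\[
\|h\pa_t(u_h-z)\|\le C_Rh^{s-C\ep}\quad\text{on the ball of radius }2R\text{ about }(t_0,p).
\]
Let $B$ microlocalize to within $R^2$ in position, and $R$ in direction, of the point of $\gamma_w$ at time $t_0+R$. Since that point lies in $\WF^{s'}u$, there are arbitrarily small $h$ with $\|Bh\pa_tu_h\|\ge2h^{s'+\ep}$. For small such $h$ we get $\|Bh\pa_tz\|\ge h^{s'+\ep}$.

Let $R=R_\nu\to0$, and choose such values $h=h_\nu$. Take them so small that $1/R_\nu$, the constants depending on $R_\nu$, and the first $\nu$ derivatives of all cutoffs and symbols are at most $\log(1/h_\nu)$. Then $z$ is tempered. Expanding it in Fourier series on cells, as in Lemma~\ref{lem:loc}, shows that it is singular at $(1,w;w)$ in the frame $((t_0,p),R)$.

By Proposition~\ref{prop:trace}, $z$ is singular at $(-1,-v;v)$ for some $v$ with $v\to_jw$. Apply Lemma~\ref{lem:step}(a) to a thin neighborhood of the segment continuing back to time $-40$ of the frame. There $z=0$, so $F$ must be singular at $(-\sigma,-\sigma v;v)$ for some $\sigma\in[20,30]$.

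By the definition of $F$, there are points within $o(R)$ of $(t_0-\sigma R,-\sigma Rv)$ near which $u_h$ is not $O(h^s)$. If $v$ is normal, there are also points of $\WF^su$ there with velocities tending to $v$. Their backward bicharacteristics stay in the interior for a fixed time and converge to the one arriving with velocity $v$, which therefore lies in $\WF^su$. Thus $v$ is not $s$-regular, a contradiction.
\end{proof}

\section{Nonfocusing of the fundamental solution}\label{sec:fund}

Let $o$ be adapted to $(p,v)$, and let $\phi$ be the distance from $o$ in $\tilde X$. It is smooth near $p$, and $d\phi(p)=v$. For $t>0$, $u_o$ vanishes where $t<\phi$. If $v_1\ne v$ is a unit vector and $v'$ is near $v_1$, then for small $\sigma>0$
\[
\phi(-\sigma v')=t_0-\sigma v\cdot v'+O(\sigma^2)>t_0-\sigma .
\]
So every incoming velocity other than $v$ is regular of every order. By Theorem~\ref{thm:geom} and Lemma~\ref{lem:spec}(2), Theorems~\ref{thm:ae} and~\ref{thm:every} follow from the two propositions below.

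\subsection{Almost every pole}

\begin{proposition}
For almost every $o$, the solution $u_o$ is $j$-nonfocusing of order $s_0+(j-1)/2$ at every time, at every corner of codimension at least $j$, and for every $j\ge2$.
\end{proposition}

\begin{proof}
A manifold with corners is locally a Lipschitz domain, so the heat kernel satisfies $e^{-h^2\Delta}(x,x)\le Ch^{-n}$ for $h\le1$ \cite{Da}. Let $e_i$ be the eigenfunctions, with eigenvalues $\lambda_i^2$. For all $t$ and $x$,
\begin{equation}\label{eq:spectral}
\int_X|h\pa_tu_{o,h}(t,x)|^2\,do\lesssim h^2\sum_{\lambda_i\le4/h}|e_i(x)|^2\lesssim h^{2s_0}.
\end{equation}
Integrate this over $|t|\le T$, and over the $h^{1-2\ep}$-neighborhood of the corners of codimension at least $j$. That neighborhood has volume $O(h^{j-2j\ep})$, and for small $h$ it contains $\cN_{2\rho}$ in any fixed chart. By Chebyshev's inequality, the squared norm of $h\pa_tu_{o,h}$ on this region is at most $h^{2s_0+j-(2j+1)\ep}$, except for a set of poles of measure $O(h^\ep)$. These measures are summable over dyadic $h$. The Borel--Cantelli lemma, applied for countably many $T$ and $\ep$, gives \eqref{eq:tube}.
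\end{proof}

\subsection{Every pole on a non-glancing ray}

\begin{proposition}
If $v$ is non-glancing and $o$ is adapted to $(p,v)$, then $u_o$ is $2$-nonfocusing of order $s_0+1/2$ at $(t_0,p)$.
\end{proposition}

\begin{proof}
Write $A\lessapprox B$ for $A\lesssim h^{-C\ep}B$, with $C$ independent of $\ep$. Take $0<\delta'\ll\delta\ll1$, both fixed. We work near $p$, for $|t-t_0|\le\delta$.

\emph{Step 1: the incident beam.}
Near the incident ray, the fundamental solution on $\tilde X$ is conormal to $\{t=\phi\}$. Cut its symbol off to the rays within $\delta'$ of the incident one, and localize in frequency. This gives a solution modulo $O(h^\infty)$,
\[
u_\emptyset=\int\beta(h\lambda)e^{i\lambda(\phi-t)}a(x,\lambda)\,d\lambda,\qquad a\in S^{(n-3)/2}.
\]
At time $t_0-\delta$ the beam is away from $\pa X$. Let $u'$ be the solution on $X$ with the same Cauchy data at that time.

We claim that $u_{o,h}-u'$ is negligible near $(t_0,p)$. The incident ray is the unique shortest path from $o$ to $p$. So at time $t_0-\delta$, the points of $\supp u_o$ that can influence a small neighborhood of $(t_0,p)$ lie close to the ray. There $u_o$ agrees with the fundamental solution on $\tilde X$, by finite speed of propagation, and the claim follows.

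\emph{Step 2: reflections.}
Let $B_i$ be the trace on $\{x_i=0\}$ in the Dirichlet case, and the trace of $h$ times the normal derivative in the Neumann case. For an admissible word $\omega i$, we use the geometric optics parametrix for transversal reflection \cite{Ch,Ta} at the whole hypersurface $\{x_i=0\}$ of $\tilde X$. At time frequency $\lambda$ it is
\begin{equation}\label{eq:poisson}
\mathcal P_{\omega i}f(x)=\lambda^{n-1}\iint e^{i\lambda(\Phi(x,\eta)-y\cdot\eta)}b(x,\eta,\lambda)f(y)\,dy\,d\eta .
\end{equation}
Here $|d_x\Phi|=1$, $\Phi(y,\eta)=y\cdot\eta$ on $\{x_i=0\}$, and $d_x\Phi$ is near $v_{\omega i}$. The amplitude is a symbol of order zero. Modulo $O(h^\infty)$, $\mathcal P_{\omega i}f$ solves the wave equation near $p$, and $B_i\mathcal P_{\omega i}f=f$ when $f$ is microlocalized near the tangential part of $v_\omega$ at $p$.

Let $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Define recursively
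\[
u_{\omega i}=-\mathcal P_{\omega i}(\chi_iB_iu_\omega),\qquad\chi_i=\prod_{l\le k,\ l\ne i}\chi(x_l/\rho).
\]
There are finitely many of these functions, by Lemma~\ref{lem:words}. They have three properties.

(i) Since $\rho=h^{1-\ep}$, multiplication by $\chi_i$ does not enlarge the semiclassical wavefront set. So $u_\omega$ is microlocalized on rays that pass within $O(\delta')$ of $(t_0,p)$, with velocity near $v_\omega$. Because $v$ is non-glancing, each of $x_1,\dots,x_k$ is monotone along these rays, at a rate bounded below.

(ii) We have $\sup_x\int|(h\pa)^\alpha u_\omega|^2\,dt\lessapprox h^{2s_0}$. To see this, note that the Fourier transform of $\chi_i$, cut off near $p$, has $L^1$ norm $O(|\log h|^k)$ and is negligible for $|\zeta|>h^{-\ep/2}/\rho$. So $\chi_i$ is a superposition of waves $e^{i\lambda\,y\cdot\zeta/\lambda}$ with $\zeta/\lambda\to0$. By stationary phase, \eqref{eq:poisson} sends $e^{i\lambda\phi_1}b_1$ to a function $e^{i\lambda\phi_2}b_2$, with uniform $C^\infty$ bounds, and this is stable under small perturbations of $\phi_1$. By induction, the time Fourier transform of $u_\omega$ is a superposition of such waves, with total weight $O(\lambda^{(n-3)/2}|\log h|^C)$. Plancherel's theorem gives the bound.

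(iii) Suppose that $\omega$ ends in $i$, that $l\ne i$, and that $(v_\omega)_l>0$. Then $u_\omega$ is negligible in $C^\infty$ on $\{x_i\ge0,\ x_l=0\}$. Indeed, $\pa_\eta\Phi(x,\eta)$ is the point where the ray through $x$ leaves $\{x_i=0\}$, and its $l$th coordinate is at most $0$ for such $x$. The integrand in \eqref{eq:poisson} has $y_l\ge\rho/4$. So each integration by parts in $\eta$ gains $h/\rho$.

\emph{Step 3: the approximate solution.}
Consider $B_l\sum u_\omega$ on the part of the face $\{x_l=0\}$ where all other $x_i\ge\rho/2$. A word with $(v_\omega)_l<0$ cancels against $\omega l$. The remaining words are covered by (iii). So the sum is negligible there.

Let $\chi_0$ be smooth at scale $\rho$, vanish on $\cN_{\rho/2}$, and equal $1$ off $\cN_{3\rho/4}$. Put $U_h=\chi_0\sum u_\omega$, and correct its boundary values by terms supported within $O(h)$ of each face. These terms do not meet the other faces. The only one that is not negligible occurs in the Neumann case. It has the form $x_l(1-\chi(x_l/h))c$, where $c$ is a smooth multiple of the trace of $(\pa_\nu\chi_0)\sum u_\omega$.

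Let $f=h^2\Box U_h$. Up to a negligible error, $f$ is supported in $\cN_\rho$ and, by (i), within $O(\delta')$ of $(t_0,p)$. The set $\cN_{2\rho}$ has volume $O(\rho^2)$, so (ii) gives
\begin{equation}\label{eq:f}
\|f\|+\|W^{1/2}h\pa_tU_h\|\lessapprox h^{s_0+1}.
\end{equation}
This is the bound on $PU_h$ required in Definition~\ref{def:nf}.

By (i), the reflected beams are outside $X$ near time $t_0-\delta$. Hence $U_h-u'=Gf$ modulo $O(h^\infty)$, where $G$ is the forward solution operator of $h^2\Box$. It remains to prove
\begin{equation}\label{eq:smoothing}
\sup_t\|h\nabla_{t,x}Gf(t)\|\lessapprox h^{-1/2}\|f\|+O(h^\infty).
\end{equation}
Since $Gf$ has frequency in $[\frac14,4]$, this also controls its $L^2$ norm, and \eqref{eq:f} then finishes the proof.

\emph{Step 4: proof of \eqref{eq:smoothing}.}
Decompose $f$ smoothly into $O(|\log h|^k)$ parts on which $x_i+\rho\sim d_i$ for $1\le i\le k$, with $d_i$ dyadic. Fix one part, and put $d_0=1$. At least one $d_i$ is comparable to $\rho$. Decompose this part into pieces $f_a$ supported in $|t-a|\le\rho$, $a\in\rho\mathbb Z$. The energy estimate gives
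\begin{equation}\label{eq:slab}
\sup_t\|h\nabla_{t,x}Gf_a(t)\|\lesssim h^{-1}\rho^{1/2}\|f_a\|.
\end{equation}

Suppose that $R=b-a>0$ lies in none of the intervals $[h^\ep d_i,h^{-\ep}d_i]$, $0\le i\le k$. We claim that $\ang{f_b,\pa_tGf_a}$ is negligible, uniformly in $a$, $b$ and the $d_i$. If not, take a sequence of counterexamples. We have $\rho\ll R\to0$, and the set $I=\{1\le i\le k:d_i\ll R\}$ is not empty. For the other $i$, $d_i\gg R$. Localize $f_b$ to a suitable ball of radius $R$, and apply Lemmas~\ref{lem:loc} and~\ref{lem:step}(b), with $W=0$, at the limit of these balls. We find a phase point singular for $f_a$, with unit momentum $v'$, that is joined to $\supp f_b$ by a segment of velocity $v'+o(1)$ and length comparable to $R$. Both ends are within $o(R)$ of $L_I$, so $v'\in L_I$. But by (i), the frequencies of $f_a$ in the directions of $L_I$ are close to the vectors $\pi_Iv_\omega$, which have length less than $1$. This contradiction proves the claim.

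Up to a power of $h$, the pairing just estimated is the energy inner product of $Gf_a$ and $Gf_b$ at times after $b+\rho$. Sort the indices $a$ by the residues of the integers $\lfloor a/(h^\ep d_i)\rfloor$, $0\le i\le k$, modulo $\lceil h^{-2\ep}\rceil+2$. There are $O(h^{-2(k+1)\ep})$ classes, and the claim applies to any two distinct indices in one class. At a given time only $O(1)$ of the sources are still active. Summing \eqref{eq:slab} in squares within each class, and then over the classes and the parts, gives \eqref{eq:smoothing}.
\end{proof}

\section{Focusing at grazing incidence}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}; here $s_0=-1/2$. Let
\[
X=\{x_3\ge-f(x_1,x_2),\ \ x_1+x_3\ge0,\ \ x_2+x_3\ge0,\ \ x_1+x_2+3x_3\le1\}.
\]
The function $f$ will be small in $C^\infty$, flat at the origin, and satisfy $|\nabla f|\le1/100$. Take
\[
p=0,\qquad v=-(0,1,1)/\sqrt2,\qquad o=(0,\Lambda,\Lambda),\quad\Lambda=2^{-i},\ i\ge3 .
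\]
The mirror image of $o$ in the face $x_1+x_3=0$ is $o'=(-\Lambda,\Lambda,0)$. It lies in the plane $x_3=0$, so $v$ is glancing.

\subsection{The mirrors}

Use cylindrical coordinates $x=(y,r\cos\vartheta,r\sin\vartheta)$ about the edge $x_2=x_3=0$. Fix $\Lambda$ and a number $a>0$ much smaller than $\Lambda$. Let $\Sigma$ be the part of the segment from $o'$ to $A=(a,0,0)$ where $x_1\ge0$, and let $M_0$ be its midpoint. For small $\theta>0$ put
\[
D=\sqrt{(y+\Lambda)^2+(\Lambda-r)^2},\qquad\phi_1=|x-o'|,\qquad\phi_2=D+\theta^2 .
\]
Both phases have unit gradient, and the rays of $\phi_2$ converge on the edge. Since $\phi_1^2=D^2+4\Lambda r\sin^2(\vartheta/2)$, the part of $\{\phi_1=\phi_2\}$ with $\vartheta<0$ is the surface
\[
2\sin(\vartheta/2)=-\theta\mu,\qquad\mu=\sqrt{(2D+\theta^2)/(\Lambda r)} .
\]
It reflects the rays of $\phi_1$ transversally into those of $\phi_2$. Along $\Sigma$, the function $\mu$ increases strictly, and it tends to infinity at $A$.

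Let $\mu_0$ be the value of $\mu$ at $M_0$ when $\theta=0$. Let $\kappa$ be smooth and nondecreasing, with $\kappa(\mu)=\mu$ for $\mu\le\mu_0+1$ and $\kappa$ constant for $\mu\ge\mu_0+2$. Near $\Sigma$, the surface $2\sin(\vartheta/2)=-\theta\kappa(\mu)$ is a graph $x_3=-f_\theta$. Near $A$ it is part of a plane through the edge. Moreover $f_\theta\to0$ in $C^\infty$ as $\theta\to0$. Cut $f_\theta$ off outside a small neighborhood of $\Sigma$.

Do this for a lacunary sequence $a\to0$, using each $\Lambda$ infinitely often, and let $f$ be the sum of the resulting functions. Their supports are disjoint. Choose each $\theta$ so small that $\theta^2/a\to0$, that $f$ has the stated properties, and that the description of the rays below is valid. Near $A$ the domain is an exact wedge, of angle $\alpha$ slightly greater than $3\pi/4$. We also choose $\theta$ so that $\alpha/\pi$ is irrational.

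Let $M$ be the point of the face with the same $(y,r)$ coordinates as $M_0$. The segment from $o'$ to $M$ enters $\{x_1+x_3\ge0\}$ at a point $Q$. We check that $oQMA$ is a ray in $X$ with two transversal reflections.
\begin{enumerate}
\item Along $QM$ we have $\mu<\mu_0+1$, so the face beneath is $\{\phi_1=\phi_2\}$. The function $\phi_1-\phi_2$ increases strictly along $QM$ and vanishes at $M$. So the segment is above the face until it reaches $M$.
\item Along $oQ$ the function $x_3+f$ decreases, so it is positive.
\item Along $MA$ the angle $\vartheta$ is constant, while $\kappa(\mu)$ exceeds its value at $M$. So this segment too is above the face.
\end{enumerate}
Transversal reflection preserves Lagrangian distributions, their order, and the ellipticity of their symbols \cite{Ch,Ta}. So, microlocally along $MA$, the solution $u_o$ is conormal to $\{t=\phi_2\}$ with an elliptic symbol of order $0$.

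This beam reaches $A$ at time $t_1=\sqrt2\Lambda+a/\sqrt2+o(a)$, with velocity $\eta_0=1/\sqrt2+o(1)$ along the edge. The errors refer to $a\to0$ with $\Lambda$ fixed. We label the rays that enter or leave $(t_1,A)$ with tangential velocity $\eta_0$ by their angle $\vartheta$.

For small $a$, the incoming rays with $|\vartheta-\pi/2|\le1/10$ carry no singularity. Indeed, follow one back for time $2\sqrt2a$. It stays in the interior and reaches the point $a(-1,2\cos\vartheta,2\sin\vartheta)+o(a)$ at time $\sqrt2\Lambda-3a/\sqrt2+o(a)$. The distance of this point from $o$ is $\sqrt2\Lambda-\sqrt2a(\cos\vartheta+\sin\vartheta)+o(a)$, which is larger than that time.

\subsection{Diffraction of a focused beam}

Let $\nu$ be the square root of the Dirichlet or Neumann Laplacian on the angular interval of the wedge. Extend functions by odd or even reflection to the circle $\RR/2\alpha\mathbb Z$, so that $\nu=|D_\vartheta|$. The next lemma uses the scattering operator of an exact cone \cite{CT}.

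\begin{lemma}\label{lem:wedge}
Let $|\vartheta_0-\pi/2|<1/10$, and suppose that $\vartheta_0\pm\pi$ correspond under reflection to interior angles of the wedge. Then the outgoing ray at one of these two angles lies in $\WF^{-1/2}u_o$.
\end{lemma}

\begin{proof}
Suppose not. Let $b\ge0$ be a bump function supported very near $y=a$, with $b(a)>0$. Let $\hat b_h(\tau,\eta)$ be the Fourier transform of
\[
h^2b(y)\int\beta(h\lambda)e^{i\lambda(\phi_2(y,0)-t)}\,d\lambda ,
\]
cut off to the set where $\eta/\tau$ is near $\eta_0$. The cutoff changes it negligibly. For each eigenfunction $e_m$ of $\nu$, with eigenvalue $\nu_m$, the function
\[
\Psi_m=e_m(\vartheta)\iint e^{i(\eta y-\tau t)}\xi^{1/2}J_{\nu_m}(\xi r)\,\hat b_h\,d\tau\,d\eta,\qquad\xi=\sqrt{\tau^2-\eta^2},
\]
solves the wave equation in the exact wedge. Fix a small $\delta>0$. For $|t-t_1|\le\delta$, $\Psi_m$ is negligible outside an $O(\delta)$-neighborhood of $A$.

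Near the times $t_1\pm\delta$ it is concentrated where $r\sim\delta$. The large-argument expansion of $J_{\nu_m}$ then gives
\[
\Psi_m=e^{\mp i\pi\nu_m/2}e_m\Psi^\pm(t,y,r),
\]
with relative error $O(h)$ in $H^1_h$. Here $\Psi^\pm$ is independent of $m$, has $L^2$ norm $O(h^{3/2})$, and is microlocalized on outgoing rays for the sign $+$ and incoming rays for the sign $-$. By stationary phase,
\[
\Psi^-=h^2\int\beta(h\lambda)e^{i\lambda(\phi_2-t)}\bigl(b_0(y,r)+O(h)\bigr)\,d\lambda ,
\]
where $b_0$ is a nonvanishing multiple of the transport of $b$ along the rays.

Put $[u,\Psi]=\int(\pa_tu\,\overline\Psi-u\,\pa_t\overline\Psi)\,dx$. For functions $\varphi(\vartheta)$ define
\[
\cI_h(\varphi)=[u_{o,h},\varphi\Psi^-](t_1-\delta),\qquad\cO_h(\varphi)=[u_{o,h},\varphi\Psi^+](t_1+\delta).
\]
The bound on the spectral function used in \eqref{eq:spectral} gives $\|\pa_tu_{o,h}\|+h^{-1}\|u_{o,h}\|\lesssim h^{-3/2}$. So $\cI_h$ and $\cO_h$ are bounded in $L^2(d\vartheta)$. Let $\cI$ and $\cO$ be weak limits along a common sequence. Conservation of $[u_{o,h},\Psi_m]$ gives
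\[
\cI=e^{i\pi\nu}\cO .
\]

We know three things about these functions. First, $\cI=0$ near $\vartheta_0$, since $u_o$ is smooth along those incoming rays. Second, $\cO=0$ near $\vartheta_0\pm\pi$, since microlocal $H^{-1/2}$ regularity makes $u_{o,h}$ microlocally $o(h^{-1/2})$ there. Third, $\cI\ne0$. To see this, take $\varphi\ge0$ supported near the angle of $MA$. Then $\cI_h(\varphi)$ pairs two waves with the same phase $\phi_2-t$. By Plancherel's theorem in the variable $\phi_2$, it converges to a nonzero multiple of the integral over $\{\phi_2=t_1-\delta\}$ of $\varphi\overline{b_0}$ times the principal symbol of $u_o$. This integral is nonzero when the supports are small.

Write $\cO=\cO_++\cO_-$ for the parts with nonnegative and negative frequencies. Then
\[
\cI(\vartheta)=\cO_+(\vartheta+\pi)+\cO_-(\vartheta-\pi).
\]
Near $\vartheta_0\pm\pi$ we have $\cO_-=-\cO_+$. So both functions $\cO_\pm(\vartheta+\pi)-\cO_\pm(\vartheta-\pi)$ vanish near $\vartheta_0$. Each has one-sided spectrum, so each vanishes identically. Thus $\cO$ has period $2\pi$ as well as $2\alpha$. As $\alpha/\pi$ is irrational, $\cO$ is constant, and hence zero. This contradicts $\cI\ne0$.
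\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $\Lambda$ and $\sigma\in(1/20,1/10)$. Apply Lemma~\ref{lem:wedge} with $\vartheta_0=\pi/2+\sigma$ to the sequence of mirrors belonging to $\Lambda$. Since $\alpha\to3\pi/4$, the two outgoing angles tend to $\sigma$ and $\pi/2-\sigma$. The outgoing rays stay in the interior for a fixed time, because $|\nabla f|\le1/100$. They converge to the rays $\gamma_w$ with
\[
w=(1,\cos\vartheta,\sin\vartheta)/\sqrt2,\qquad\vartheta\in\{\sigma,\ \pi/2-\sigma\}.
\]
The set $\WF^{-1/2}u_o$ is closed, so it contains one of these two rays. Varying $\sigma$ gives uncountably many such rays, each a limit of rays diffracted once by an edge. The last assertion of the theorem follows from Lemmas~\ref{lem:words} and~\ref{lem:spec}(1).
\end{proof}

\end{document}
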